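\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{property}{Property}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Fs}{\mathcal{F}}
\newcommand{\Ls}{\mathcal{L}}
\newcommand{\wt}[2]{\langle #1\rangle_{#2}}

\begin{document}

\title{Optimal regularity of the Koopman eigenfunctions in global stability analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Global stability of a hyperbolic fixed point or limit cycle of a $C^2$ system with simple spectrum is known to be equivalent to the existence of particular $C^1$ eigenfunctions of the Koopman operator. We determine the range of smoothness in which this equivalence holds. For a $C^r$ system with $1<r\leq\infty$, in any dimension and with arbitrary resonances and Jordan blocks, we attach an explicit critical exponent to each eigenvalue. The corresponding eigenfunction exists in every H\"older class below this exponent, and counterexamples rule out every class above it. In particular, the $C^1$ criterion is valid for all $C^r$ systems with a given linear part if and only if $r>2-a_{\min}/a_{\max}$, where $a_{\min}$ and $a_{\max}$ are the extreme decay rates. The same exponents give the optimal smoothness in the linearization theorems of Sternberg and Hartman for contractions.
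\end{abstract}

\section{Introduction}

A nonlinear system acts linearly on functions of its state, through the Koopman operator. This point of view turns global questions about trajectories into spectral questions. For a $C^2$ vector field on $\mathbb{R}^N$ with a stable hyperbolic fixed point and distinct eigenvalues, Mauroy and Mezi\'c \cite[Propositions 2 and 3]{MM} proved that global stability is equivalent to the existence of $N$ eigenfunctions of class $C^1$ with distinct stable eigenvalues and nonzero gradients at the fixed point. They obtained a similar criterion for limit cycles. These results leave open how smooth the system has to be, and how smooth the eigenfunctions can be taken. The second question also matters in computations, since smoothness governs the rate of polynomial approximation.

An eigenfunction defined near the attractor extends to the whole basin \cite{Lan}, so both questions belong to the theory of local linearization. Three regimes have been studied. In the first, there is no resonance and the smoothness $r$ exceeds the ratio of the decay rate under consideration to the slowest one. No derivative is then lost, as shown by Sternberg \cite{Sternberg} and, for individual eigenfunctions, by Kvalheim and Revzen \cite{KR}. In the second, the system is infinitely smooth but resonant. Sufficient conditions for a given smoothness go back to Kondratiev and Samovol \cite{KS}. Kogelbauer and de la Llave \cite{KL} recently gave H\"older bounds for analytic systems with semisimple linear part, without a claim of optimality. The third regime is that of low smoothness. Hartman \cite{Hartman} proved that $C^{1,1}$ contractions are $C^1$ linearizable (see \cite{Abbaci} for an extension). Zhang, Zhang and Jarczyk \cite{ZZJ} estimated the H\"older exponent of the derivative and showed that their estimate is sharp in the plane. Planar maps with $r\leq2$ are now well understood, through the work of Zhang and Zhang \cite{ZZ11,ZZ14} on H\"older classes and of Tong and Li \cite{TL} on general moduli of continuity. See \cite{Stowe,Samovol} for smoother planar systems.

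This paper treats the three regimes, and the range between them, with one formula. For every stable linear part, every eigenvalue $\lambda$ and every $r>1$, we compute a number $\sigma_\lambda(r)$ such that the eigenfunction can be chosen in $C^s$ when $1<s<\sigma_\lambda(r)$, and in general cannot when $s>\sigma_\lambda(r)$. The stability criteria of \cite{MM} follow without the assumption of distinct eigenvalues, under the weakest possible H\"older assumption, and with optimal smoothness of the eigenfunctions. The formula contains the planar exponent of \cite{ZZ11} and the resonant exponent of \cite{KS,KL}. From dimension three on, it also contains obstructions caused by the intermediate decay rates. To our knowledge, matching upper and lower bounds were not known in this generality.

The main tool is a triangular normal form. It is modeled on the sub-resonance normal forms of \cite{GK}, but it is available at a smoothness too low for polynomial normal forms. Its terms are polynomial in the fast variables and only $C^s$ in the slow ones.

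Section \ref{sec_prelim} introduces the eigenfunctions and a general stability criterion. Section \ref{sec_main} defines the critical exponent, states the main results and applies them to fixed points and limit cycles. The eigenfunctions are constructed in Section \ref{sec_exist} and the counterexamples in Section \ref{sec_opt}. Section \ref{sec_conclu} discusses what remains open.

\section{Preliminary results with the Koopman operator}
\label{sec_prelim}

\subsection{Principal eigenfunctions}

We study the flow $\varphi^t$ of
\begin{equation}
\label{syst}
\dot x=F(x)\,,
\end{equation}
where $F$ is of class $C^r$ on an open subset of $\mathbb{R}^N$ and $1<r\leq\infty$. For noninteger $r$, this means that the derivatives of order $\lfloor r\rfloor$ are locally H\"older with exponent $r-\lfloor r\rfloor$. A $C^r$ function on a compact set is understood to come with a $C^r$ extension to a neighborhood. We also consider the iterates $\varphi^t=T^t$ of a local $C^r$ diffeomorphism $T$. The word \emph{system} covers both cases, and $\mathbb{T}=\mathbb{R}$ or $\mathbb{Z}$ is the set of times. The Koopman operator is $U^tf=f\circ\varphi^t$.

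At a fixed point $x^*$, the \emph{linear part} is $\Lambda^t=D\varphi^t(x^*)$, and we write $\Lambda=\Lambda^1$. For a flow, $\Lambda^t=e^{tJ}$ with $J=DF(x^*)$, and the \emph{exponents} are the eigenvalues of $J$. For a map, they are the logarithms of the eigenvalues of $\Lambda$, taken modulo $2\pi i$. We always assume that all exponents have negative real part. Let $E_\lambda\subseteq\mathbb{C}^N$ be the generalized eigenspace of the exponent $\lambda$, and $\Pi_\lambda$ the spectral projection onto it.

\begin{definition}[Principal eigenfunction]
A principal eigenfunction associated with $\lambda$ is a $C^1$ map $\phi_\lambda$ with values in $E_\lambda$, defined on a forward invariant set containing $x^*$, such that
\begin{equation}
\label{eig}
U^t\phi_\lambda=\Lambda^t\phi_\lambda\quad(t\geq0)\,,\qquad D\phi_\lambda(x^*)=\Pi_\lambda\,.
\end{equation}
\end{definition}

Equation \eqref{eig} forces $\phi_\lambda(x^*)=0$. If $w$ is a left eigenvector for $\lambda$, then $w\cdot\phi_\lambda$ is a scalar eigenfunction with gradient $w$ at $x^*$. For simple eigenvalues we thus recover the eigenfunctions of \cite{MM}. For a Jordan block, the remaining components of $\phi_\lambda$ are generalized eigenfunctions.

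\subsection{A first stability result}

From now on, $X$ is a compact connected subset of the domain of $F$ with $\varphi^t(X)\subseteq X$ for $t\geq0$. A compact invariant set $A\subseteq X$ is \emph{globally asymptotically stable in $X$} if it is Lyapunov stable relative to $X$ and attracts every point of $X$. The following is a vector-valued variant of the sufficient condition in \cite{MM}.

\begin{proposition}
\label{prop_suff}
Let $\Phi$ be a continuous vector-valued function on $X$ with $U^t\Phi=e^{tM}\Phi$, where the eigenvalues of $M$ have negative real part. Let $A\subseteq X$ be nonempty, compact and invariant. If $\Phi$ has no zero outside $A$ in some neighborhood of $A$, then $A$ is globally asymptotically stable in $X$.
\end{proposition}
\begin{proof}
For small $\epsilon>0$, there is $c>0$ such that $|\Phi|\geq c$ at all points of $X$ at distance $\epsilon$ from $A$. For $t$ larger than some $t_0$, we have $|\Phi|<c$ on $\varphi^t(X)$. This set is connected and contains $A$, so it lies within distance $\epsilon$ of $A$. This gives attractivity, and also stability by continuity of the flow on $[0,t_0]\times X$.
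\end{proof}

\section{Regularity of the eigenfunctions and global stability}
\label{sec_main}

\subsection{The critical exponent}

Let $a_1<a_2<\dots<a_{\max}$ be the distinct \emph{decay rates}, that is, the distinct values of $-\Re\{\lambda\}$. Fix an exponent $\lambda$ and write its rate as $a=a_{n+1}$, so that $n\geq0$ rates are slower than $a$. For $m\in\mathbb{N}^n$ (with $0\in\mathbb{N}$) and $0\leq k\leq n$, set
\[
|m|_k=\sum_{k<i\leq n}m_i\,,\qquad \wt{m}{k}=\sum_{k<i\leq n}m_ia_i\,.
\]
We call $m$ \emph{resonant} if $\lambda$ is a sum of $|m|_0$ exponents, repetitions allowed, of which $m_i$ have rate $a_i$ for each $i$. This implies $\wt{m}{0}=a$, so only finitely many $m$ are resonant.

\begin{definition}[Critical exponent]
Let
\begin{align*}
R_0&=\frac{(r-1)\,a}{a-a_1}\,,\\
R(k,m)&=\frac{(r-|m|_k)\,a_k+\wt{m}{k}-a}{a_k-a_1}&&(2\leq k\leq n)\,,\\
S(k,m)&=\max_{k\leq p\leq n}\frac{a-\wt{m}{p}}{a_p}&&(1\leq k\leq n)\,.
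\end{align*}
The critical exponent of $\lambda$ is
\begin{equation}
\label{sigma}
\sigma_\lambda(r)=\min\Big\{\,r\,,\ R_0\,,\ \min_{\substack{2\leq k\leq n\\ m\in\mathbb{N}^n}}\max\{R(k,m),S(k,m)\}\,,\ \min_{m\text{ resonant}}S(1,m)\Big\}\,.
\end{equation}
Here $R_0=\infty$ if $n=0$, and an empty minimum is $\infty$. We also set $\sigma(r)=\min_\lambda\sigma_\lambda(r)$.
\end{definition}

Both $R(k,m)$ and $S(k,m)$ depend only on $m_{k+1},\dots,m_n$. Moreover $R(k,m)\geq R(k,0)$, and $R(k,m)\to\infty$ as $|m|_k\to\infty$. Hence \eqref{sigma} is a finite computation, and $\sigma_\lambda(r)\to\sigma_\lambda(\infty)$ as $r\to\infty$.

\begin{property}
\label{prop_one}
We have $\sigma_\lambda(r)>1$ if and only if $r>2-a_1/a$.
\end{property}
\begin{proof}
Since $r>1$ and $S(k,m)\geq a/a_n>1$, the first inequality is equivalent to $R_0>1$.
\end{proof}

\subsection{Main results}

\begin{theorem}[Existence]
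\label{th_exist}
Every $C^r$ system has, for each exponent $\lambda$ and each $s$ with $1<s<\sigma_\lambda(r)$, a principal eigenfunction $\phi_\lambda$ of class $C^s$ in a neighborhood of $x^*$.
\end{theorem}

\begin{theorem}[Optimality]
\label{th_opt}
Fix a linear part, an exponent $\lambda$ and $1<r\leq\infty$. Suppose that $s>\max\{1,\sigma_\lambda(r)\}$, or that $s=1\geq\sigma_\lambda(r)$. Then some $C^r$ system with this linear part has no principal eigenfunction $\phi_\lambda$ of class $C^s$ in any neighborhood of $x^*$.
\end{theorem}

The proofs occupy Sections \ref{sec_exist} and \ref{sec_opt}. We first draw the consequences.

\begin{corollary}
If $1\leq s<\sigma(r)$, every $C^r$ system is locally $C^s$ conjugate to its linear part. For every linear part, this fails for some $C^r$ system if $s\geq1$ and $s>\sigma(r)$, and it fails for $s=1$ if $r\leq2-a_1/a_{\max}$.
\end{corollary}
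\begin{proof}
The map $\Re\{\sum_\lambda\phi_\lambda\}$ is a conjugacy tangent to the identity. Conversely, a conjugacy $\Phi$ gives the principal eigenfunctions $\Pi_\lambda D\Phi(x^*)^{-1}\Phi$.
\end{proof}

\begin{remark}[Known cases]
If $r>a/a_1$ and there is no resonance, then $\sigma_\lambda(r)=r$, in agreement with \cite{KR}. If $N=2$ and $r\leq2$, then \eqref{sigma} reduces to the exponent $\min\{r,R_0\}$ of \cite{ZZ11}. If $r=\infty$, only the last term of \eqref{sigma} remains. The resulting value of $\sigma(\infty)$ is the bound for the conjugacy obtained in \cite{KL}. Our counterexamples for this term are polynomial, so that bound is optimal as a guarantee for a given linear part.
\end{remark}

\begin{remark}[The endpoint]
\label{rem_end}
The theorems do not decide the case $s=\sigma_\lambda(r)>1$. Already for planar maps, this value is attained for some $r$ and missed by a logarithmic factor for others \cite{ZZ11,TL}.
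\end{remark}

\begin{example}
For $J=\mathrm{diag}(-2,-5,-6)$ and $\lambda=-6$, the only resonant index is $m=(3,0)$, and
\[
\sigma_\lambda(r)=\begin{cases}
3(r-1)/2 & 1<r\leq 9/5\,,\\
6/5 & 9/5\leq r\leq 48/25\,,\\
(5r-6)/3 & 48/25\leq r\leq3\,,\\
3 & r\geq3\,.
\end{cases}
\]
A $C^1$ eigenfunction is guaranteed exactly when $r>5/3$. The two middle ranges are caused by the intermediate eigenvalue $-5$. In the first of them, additional smoothness of the system brings no gain.
\end{example}

\subsubsection{Hyperbolic fixed points}

\begin{proposition}
\label{prop_fx}
Let $x^*\in X$ be a fixed point of \eqref{syst} such that all eigenvalues of $J$ have negative real part. Assume that $r>2-a_1/a_{\max}$, so that $\sigma(r)>1$, and let $1\leq s<\sigma(r)$. Then $x^*$ is globally asymptotically stable in $X$ if and only if every eigenvalue $\lambda$ of $J$ has a principal eigenfunction $\phi_\lambda\in C^s(X)$.

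For every such $J$, the equivalence fails for some $F$ and $X$ if $s>\sigma(r)$. If $r\leq2-a_1/a_{\max}$, it fails even for $s=1$.
\end{proposition}
\begin{proof}
\emph{Sufficiency.} The map $\Phi=\sum_\lambda\phi_\lambda$ satisfies $U^t\Phi=e^{tJ}\Phi$ and $D\Phi(x^*)=I$. Thus $x^*$ is an isolated zero and Proposition \ref{prop_suff} applies.

\emph{Necessity.} The basin of $x^*$ is open and contains $X$. The eigenfunction of Theorem \ref{th_exist} extends to the basin by $\phi_\lambda(x)=e^{-tJ}\phi_\lambda(\varphi^t(x))$, an expression that is independent of $t$ for large $t$. The extension is $C^s$ because $\varphi^t$ is $C^r$.

\emph{Optimality.} Take the system of Theorem \ref{th_opt}, and let $X$ be a small sublevel set of a quadratic Lyapunov function.
\end{proof}

\subsubsection{Hyperbolic limit cycles}

Let $\Gamma\subseteq X$ be a cycle of period $\tau_0$ whose $N-1$ nontrivial multipliers lie inside the unit circle, and fix $x^\gamma\in\Gamma$. Let $V$ be the stable hyperplane of $D\varphi^{\tau_0}(x^\gamma)$, and $\Lambda$ the restriction of this matrix to $V$. We define exponents, rates and $\sigma(r)$ by viewing $\Lambda$ as the linear part of a map. Choose a representative of each exponent $\lambda$. Let $M_\lambda$ be the operator on $E_\lambda$ with $e^{\tau_0M_\lambda}=\Lambda$ whose only eigenvalue is the Floquet exponent $\lambda/\tau_0$. A principal eigenfunction of the cycle is a $C^1$ map with values in $E_\lambda$ such that
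\[
U^t\phi_\lambda=e^{tM_\lambda}\phi_\lambda\,,\qquad D\phi_\lambda(x^\gamma)|_V=\Pi_\lambda\,.
\]

\begin{proposition}
Assume that $r>2-a_1/a_{\max}$ and let $1\leq s<\sigma(r)$. Then $\Gamma$ is globally asymptotically stable in $X$ if and only if every exponent $\lambda$ has a principal eigenfunction $\phi_\lambda\in C^s(X)$. Both bounds are optimal in the sense of Proposition \ref{prop_fx}, for every contraction $\Lambda$ with $\det\Lambda>0$.
\end{proposition}
\begin{proof}
Let $\Sigma$ be a small disk around $x^\gamma$ in $x^\gamma+V$ that is mapped into itself by the return map $T$. Both $T$ and the return time $\tau(\cdot)$ are $C^r$, and $DT(x^\gamma)=\Lambda$.

\emph{Sufficiency.} The point $x^\gamma$ is an isolated zero of $\Phi=\sum_\lambda\phi_\lambda$ on $\Sigma$. A zero of $\Phi$ close to $\Gamma$ flows to a zero on $\Sigma$ close to $x^\gamma$, and therefore lies on $\Gamma$. Proposition \ref{prop_suff} applies.

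\emph{Necessity.} Let $\psi$ be a $C^s$ principal eigenfunction of $T$, given by Theorem \ref{th_exist}. The iterates of the contraction $T$ converge to $x^\gamma$ exponentially in $C^s$, so the series $\vartheta=\sum_{t\geq0}(\tau\circ T^t-\tau_0)$ converges in $C^s$. On $\Sigma$, set $\phi_\lambda=e^{-\vartheta M_\lambda}\psi$. Since $\vartheta=\tau-\tau_0+\vartheta\circ T$, we have $\phi_\lambda\circ T=e^{\tau M_\lambda}\phi_\lambda$. For $x$ in the basin, the value $e^{-tM_\lambda}\phi_\lambda(\varphi^t(x))$ is therefore the same for all $t$ such that $\varphi^t(x)\in\Sigma$. This defines the eigenfunction, which is $C^s$ by the implicit function theorem.

\emph{Optimality.} Let $T$ be the map of Theorem \ref{th_opt}, with fixed point $0$. Take a smooth path $\Lambda_\theta$ of invertible matrices from $I$ to $\Lambda$ and a smooth function $b(\theta)$ going from $0$ to $1$, both constant near $\theta=0$ and $\theta=1$. Set $T_\theta=\Lambda_\theta\circ(\mathrm{id}+b(\theta)(\Lambda^{-1}T-\mathrm{id}))$. The equations $\dot\theta=1$, $\dot y=(\partial_\theta T_\theta)(T_\theta^{-1}y)$ define a $C^r$ field on a thin solid torus, which embeds in $\mathbb{R}^N$. Its return map is $T$ and its return time is constant. An eigenfunction of the cycle would thus restrict to an eigenfunction of $T$.
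\end{proof}

The condition $\det\Lambda>0$ holds for every cycle in $\mathbb{R}^N$.

\section{Construction of the eigenfunctions}
\label{sec_exist}

In this section and the next, $x^*=0$, the exponent $\lambda$ is fixed, $E=E_\lambda$ and $\Pi=\Pi_\lambda$. We decompose $\mathbb{R}^N=\bigoplus_iV_i$, where $V_i$ is the real spectral subspace of rate $a_i$, and write $y=(y_1,y_2,\dots)$ accordingly. We call $y_1,\dots,y_n$ the \emph{slow variables}. For every $\theta>0$,
\begin{equation}
\label{growth}
\|\Lambda^t|_{V_i}\|\leq C_\theta\,e^{-a_it+\theta|t|}\qquad(t\in\mathbb{T})\,.
\end{equation}
Each $V_i$ is given a Euclidean norm for which $|\Lambda^ty_i|$ is strictly decreasing in $t$ when $y_i\neq0$. The product of the closed unit balls is denoted by $B$. The facts on H\"older spaces that we need are collected in the Appendix.

We first prove Theorem \ref{th_exist} for a map $T=\Lambda+G$. We may assume that $r$ is finite. After increasing $s$ slightly, we may also assume that $s$ is not an integer and that $sa_1+\wt{m}{1}\neq a$ for all $m$. Put $\rho=r-s>0$. The inequality $s<R_0$ reads $sa_1>(1-\rho)a$, so that
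\begin{equation}
\label{gap}
sa_1+\rho a_i>a_i\qquad(1\leq i\leq n+1)\,.
\end{equation}

\subsection{Partially polynomial observables}

A \emph{type} $\nu=(k,m)$ consists of a \emph{level} $0\leq k\leq n$ and of degrees $m_{k+1},\dots,m_n$. The other entries of $m$ are ignored. Let $\Hs_\nu$ be the space of $C^s$ functions on $B$ that depend only on the slow variables and are homogeneous polynomials of degree $m_i$ in $y_i$ for each $i>k$. They may take values in any finite-dimensional space. The \emph{top} of $\nu$ is the largest of $k$ and the indices $i>k$ with $m_i\neq0$. The \emph{weight} of $\nu$ is
\[
w(0,m)=\wt{m}{0}\,,\qquad w(k,m)=\wt{m}{k}+sa_1+(\rho-|m|_k)_+\,a_k\quad(k\geq1)\,,
\]
where $x_+=\max\{x,0\}$. Only finitely many types have weight below a given bound. Finally, $(k,m)$ is \emph{free} if $k\geq1$ and $sa_k+\wt{m}{k}<a$.

Terms of weight larger than $a$ will be removed by iterating forward, and free terms by iterating backward. Item 3 below says that this leaves only nonresonant polynomials.

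\begin{lemma}
\label{lem_types}
The following statements hold.
\begin{enumerate}
\item If $k\geq k'$, a product of functions of types $(k,m)$ and $(k',m')$ has type $(k,m+m')$, and $w(k,m+m')\leq w(k,m)+w(k',m')$.
\item A type with top $l\geq1$ has weight at least $a_l$, with equality only for the type of linear functions of $y_l$.
\item Suppose that $k\geq1$ and $w(k,m)\leq a$, or that $k=0$ and $m$ is resonant. Then $(p,m)$ is free for some $p\geq k$.
\item If a $C^s$ function is a uniform limit of elements of a finite sum of spaces $\Hs_\nu$, then it belongs to that sum.
\end{enumerate}
\end{lemma}
\begin{proof}
1. We have $w(k,m+m')\leq w(k,m)+\wt{m'}{k}$ and $\wt{m'}{k}\leq w(k',m')$.

2. If $l>k$, then $\wt{m}{k}\geq a_l$ and the claim is clear. If $l=k$, the weight is $sa_1+\rho a_l$ and we use \eqref{gap}.

3. For $k=0$, this is the inequality $s<S(1,m)$. For $k=1$, we have $sa_1+\wt{m}{1}\leq a$, and equality was excluded. For $k\geq2$, we have $\wt{m}{k}+sa_1+(\rho-|m|_k)a_k\leq a$, which means that $s\geq R(k,m)$. Then $s<S(k,m)$ by \eqref{sigma}, and this is the claim.

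4. We use induction on the number $n$ of slow variables, the case $n=0$ being trivial. There is nothing to prove if the type of level $n$ occurs in the sum. Otherwise, all the functions and their limit are polynomials of bounded degree in $y_n$. By interpolation, the coefficient of a monomial of degree $q$ in $y_n$ is a fixed linear combination of the values at finitely many points $y_n$. For the limit, this coefficient is therefore $C^s$, and it is a uniform limit of elements of the sum formed by the types with $m_n=q$, with the variable $y_n$ removed. The induction hypothesis concludes the proof.
\end{proof}

We now keep the finitely many types of weight at most $a$, and add a type $*$ with $\Hs_*=C^s(B)$. By \eqref{gap}, we can choose its weight so that
\begin{equation}
\label{wstar}
a<w(*)\leq\min\{a+a_1,\ sa_1+\rho a\}\,,
\end{equation}
and so that no type has weight strictly between $a$ and $w(*)$. Next we fix $\kappa<1$ so close to $1$ that, for the retained types and for $*$, $w(\nu)>a_i$ implies $\kappa w(\nu)>a_i$.

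A sequence of functions $(g_t)_{t\geq0}$ has \emph{speed} $b$ if $\|g_t\|_{C^s}\leq Ce^{-\kappa bt}$. Speeds add under multiplication, and $\Lambda^ty_i$ has speed $a_i$. An \emph{admissible family} $x=(x^\nu_t)$, indexed by the retained types and $*$, consists of $\mathbb{R}^N$-valued functions $x^\nu_t\in\Hs_\nu$ that vanish at $0$ together with their first derivative, and satisfies
\[
\|x\|=\sup_{\nu,t}\,e^{\kappa w(\nu)t}\,\|x^\nu_t\|_{C^s}<\infty\,.
\]

\begin{lemma}
\label{lem_comp}
Let $G$ be $C^r$ on a sufficiently large fixed ball, with $G(0)=0$ and $DG(0)=0$. Let $x$ be admissible with $\|x\|\leq1$, and set $Y_t=\Lambda^t+\sum_\nu x^\nu_t$. Then $G\circ Y_t=\sum_\nu g^\nu_t$ for an admissible family with $\|g\|\leq C\|G\|_{C^r}$, where $C$ does not depend on $x$ or $G$. Each $g^\nu_t$ depends continuously on the functions $x^{\nu'}_t$ for the uniform norm.
\end{lemma}
\begin{proof}
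We omit the index $t$. For $l\leq n$, let $z_l$ be the sum of $\Lambda^ty_l$ and of the $x^\nu$ with top $l$. We call these summands \emph{pieces}. Each piece has a type, and has speed equal to the weight of that type. Let $z_{n+1}=x^*+\sum_{i>n}\Lambda^ty_i$, and put $Z_k=z_1+\dots+z_k$, so that $Z_0=0$ and $Z_{n+1}=Y$. By Lemma \ref{lem_types}.2, each $z_l$ has speed $a_l$. For $k\leq n$, $Z_k$ depends only on $y_1,\dots,y_k$.

We write $G\circ Y$ as a fixed finite sum of terms, each of which has speed at least $w(*)$, or has some type $\nu$ and speed at least $w(\nu)$. This is enough, because the types of weight larger than $a$ can be absorbed into $*$. Split $G=P+G_0$, where $P$ is the Taylor polynomial of degree $\lfloor r\rfloor$ at $0$.

\emph{The polynomial part.} Expanding $P\circ Y$ gives products of at least two factors, each a piece or $z_{n+1}$. A product containing $z_{n+1}$ has speed at least $a+a_1\geq w(*)$. The others are covered by Lemma \ref{lem_types}.1.

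\emph{The remainder.} Let $\Theta_k=\sum_{0\leq q<\rho}\frac1{q!}D^qG_0(Z_k)(Y-Z_k)^q$. Then $\Theta_0=0$ and $\Theta_{n+1}=G_0\circ Y$. Computing $\Theta_k-\Theta_{k-1}$ with the binomial formula, we obtain
\begin{equation}
\label{telescope}
G_0\circ Y=\sum_{k=1}^{n+1}\ \sum_{0\leq q<\rho}\frac1{q!}\,\Omega_{k,q}\,(Y-Z_k)^q\,,
\end{equation}
with
\[
\Omega_{k,q}=D^qG_0(Z_k)-\sum_{0\leq p<\rho-q}\frac1{p!}\,D^{q+p}G_0(Z_{k-1})\,z_k^p\,.
\]
Put $\epsilon=e^{-\kappa a_1t}$. Since the Taylor polynomial of $G_0$ vanishes, the function $\epsilon^{q-r}D^qG_0(\epsilon\,\cdot)$ is bounded in $C^{r-q}$ by $C\|G\|_{C^r}$. The functions $Z_{k-1}/\epsilon$ and $z_k/\epsilon$ are bounded in $C^s$. Lemma \ref{lem_taylor} with $\beta=\rho-q$ then yields
\[
\|\Omega_{k,q}\|_{C^s}\leq C\|G\|_{C^r}\,\epsilon^{r-q}\,\big(e^{-\kappa a_kt}/\epsilon\big)^{\rho-q}\,.
\]
In other words, $\Omega_{k,q}$ has speed $sa_1+(\rho-q)a_k$.

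For $k=n+1$, only $q=0$ contributes to \eqref{telescope}, and this term has speed at least $w(*)$ by \eqref{wstar}. For $k\leq n$, we expand $(Y-Z_k)^q$ into products whose factors are $z_{n+1}$ or pieces with top larger than $k$. There are three cases.
\begin{itemize}
\item If $z_{n+1}$ is a factor, the term has speed at least $sa_1+a\geq w(*)$.
\item If not, and if some piece has level larger than $k$, then multiplication by $\Omega_{k,q}$ does not change the type of the product. We apply Lemma \ref{lem_types}.1.
\item Otherwise, each of the $q$ pieces is a polynomial of positive degree in $y_{k+1},\dots,y_n$. The term has a type $(k,m)$ with $|m|_k\geq q$, and its speed is at least $sa_1+(\rho-q)a_k+\wt{m}{k}\geq w(k,m)$.
\end{itemize}
All terms are $O(|y|^{\min\{2,r\}})$, so they vanish at $0$ with their derivative. They are fixed multilinear expressions in the pieces, in $z_{n+1}$ and in continuous functions of the $Z_k$. This gives the continuity.
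\end{proof}

\subsection{A triangular normal form}

For $1\leq i\leq n+1$, let $\Fs_i$ be the sum of the spaces $\Hs_\nu$ with $w(\nu)\leq a_i$ and top smaller than $i$. We look for coordinates in which the components of the map are
\begin{equation}
\label{normal}
\tilde T_i=\Lambda y_i+f_i\,,\qquad f_i\in\Fs_i\,.
\end{equation}

A function $h$ of type $(k,m)$ can be written as $c(y_1,\dots,y_k)[y_{i_1},\dots,y_{i_q}]$, where $c$ is a $C^s$ function with values in multilinear maps and each index $i>k$ occurs $m_i$ times. We \emph{expand} $h\circ\tilde T$ by substituting \eqref{normal} in the brackets, with each $f_i$ split into its types.

\begin{lemma}
\label{lem_subst}
Let $h\in\Hs_{(k,m)}$, and let $\tilde T:B\to B$ satisfy \eqref{normal} for all $i$ up to the top of $(k,m)$. Then each term in the expansion of $h\circ\tilde T$ has a type $(k',m')$, with no larger top, that satisfies one of the following:
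\begin{itemize}
\item[(a)] $w(k',m')\leq\wt{m}{k}$;
\item[(b)] $k'=k\geq1$, $\wt{m'}{k}\leq\wt{m}{k}$ and $w(k,m')\leq w(k,m)$.
\end{itemize}
In particular, the weight does not increase.
\end{lemma}
\begin{proof}
The coefficient $c(\tilde T_1,\dots,\tilde T_k)$ depends only on $y_1,\dots,y_k$. The factor that replaces $y_i$ has weight at most $a_i$ and top at most $i$. If $k=0$, or if some factor has level larger than $k$, the coefficient does not affect the type, and Lemma \ref{lem_types}.1 gives (a).

Otherwise, the factor that replaces $y_i$ has degrees $\mu$ in $y_{k+1},\dots,y_n$ with $\wt{\mu}{k}\leq a_i$. It follows that $\wt{\mu}{k}-|\mu|_ka_k\leq a_i-a_k$, whether or not $|\mu|_k=0$. We sum these two inequalities over the factors. Since
\[
w(k,m)=sa_1+\max\big\{\wt{m}{k}\,,\ \rho a_k+\wt{m}{k}-|m|_ka_k\big\}\,,
\]
we obtain (b).
\end{proof}

\begin{proposition}
\label{prop_normal}
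There is a local $C^s$ diffeomorphism $K$, tangent to the identity at $0$, such that $\tilde T=K^{-1}\circ T\circ K$ satisfies \eqref{normal} for $1\leq i\leq n+1$.
\end{proposition}
\begin{proof}
\emph{Parametrization of the orbits.} We use the Lyapunov--Perron method. After a dilation of the coordinates, $\|G\|_{C^r}$ is as small as we wish on the ball of Lemma \ref{lem_comp}. Given an admissible family $x$ with $\|x\|\leq1$, take the family $g$ of that lemma and define $\hat x$, component by component in the spaces $V_i$, by
\[
\hat x^{\nu}_{t,i}=\begin{cases}
-\sum_{u\geq t}\Lambda^{t-1-u}g^\nu_{u,i} & \text{if } w(\nu)>a_i\,,\\
\phantom{-}\sum_{0\leq u<t}\Lambda^{t-1-u}g^\nu_{u,i} & \text{if } w(\nu)\leq a_i\,.
\end{cases}
\]
We have $\kappa w(\nu)>a_i$ in the first case and $\kappa w(\nu)<a_i$ in the second. By \eqref{growth}, $\hat x$ is admissible and $\|\hat x\|\leq C\|g\|\leq C'\|G\|_{C^r}\leq1$. In both cases, $\hat x^\nu_{t+1}=\Lambda\hat x^\nu_t+g^\nu_t$.

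The set $\{\|x\|\leq1\}$ is convex, and it is compact for the topology of uniform convergence of each $x^\nu_t$. The map $x\mapsto\hat x$ is continuous for this topology, because the series converge uniformly in $x$. By the Schauder--Tychonoff theorem, it has a fixed point. For this fixed point $Y_{t+1}=T\circ Y_t$, so that $Y_t=T^t\circ K$ with $K=Y_0$.

The maps $K$ and $Y_1$ are $C^s$ close to the identity and to $\Lambda$, and $DK(0)=I$. Hence $\tilde T=K^{-1}\circ Y_1$ is a $C^s$ map of $B$ into itself, and $Y_t\circ\tilde T=Y_{t+1}$.

\emph{Form of $\tilde T$.} Let $i\leq n+1$, and suppose that \eqref{normal} holds for all smaller indices. By Lemma \ref{lem_types}.2, and because the $x^\nu_t$ have no linear part, the $i$th component of $Y_t$ is
\[
\Lambda^ty_i+p_t+O(e^{-bt})\,,\qquad p_t\in\Fs_i\,,\quad b>a_i\,.
\]
We insert this in $Y_t\circ\tilde T=Y_{t+1}$ and multiply by $\Lambda^{-t}$. Uniformly on $B$, we obtain
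\[
\tilde T_i-\Lambda y_i=\lim_{t\to\infty}\Lambda^{-t}\,(p_{t+1}-p_t\circ\tilde T)\,.
\]
Lemma \ref{lem_subst} gives $p_t\circ\tilde T\in\Fs_i$. The left-hand side is $C^s$, so it belongs to $\Fs_i$ by Lemma \ref{lem_types}.4.
\end{proof}

\subsection{Proof of Theorem \ref{th_exist}}

\emph{Maps.} It is enough to find, near $0$, an $E$-valued $C^s$ function $h$ of the slow variables such that
\begin{equation}
\label{cohom}
h\circ\tilde T-\Lambda h=\Pi f_{n+1}\,.
\end{equation}
Indeed, $\phi=(\Pi-h)\circ K^{-1}$ then satisfies $\phi\circ T=\Lambda\phi$. It follows that $Dh(0)$ intertwines two operators with disjoint spectra, so that $Dh(0)=0$ and $D\phi(0)=\Pi$.

Call a type \emph{solvable} if it is free, or if it has level $0$ and weight at most $a$. Represent the type $(k,m)$ by the word $(m_n,\dots,m_{k+1})$, and note that $\Hs_\nu\subseteq\Hs_{\nu'}$ when $\nu'$ is a prefix of $\nu$. Let $\mathcal{M}$ be the finite set of solvable types with no solvable proper prefix. No word of $\mathcal{M}$ is a prefix of another, and we order these words lexicographically. By Lemma \ref{lem_types}.3, every type of weight at most $a$ has a prefix in $\mathcal{M}$. The right-hand side of \eqref{cohom} thus lies in $\sum_{\nu\in\mathcal{M}}\Hs_\nu$. By induction along the order, it suffices to prove the following claim for germs at $0$.

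\emph{For $\nu=(k,m)\in\mathcal{M}$ and $g\in\Hs_\nu$, there is $h\in\Hs_\nu$ such that $h\circ\tilde T-\Lambda h-g$ is a sum of functions whose types belong to $\mathcal{M}$ and are smaller than $\nu$.}

Expand $h\circ\tilde T$ for $h\in\Hs_\nu$. By Lemma \ref{lem_subst}, the type of each term has weight at most $a$ or is free, so it has a prefix in $\mathcal{M}$. Consider a term in which some bracketed variable $y_i$ has been replaced by a part of $f_i$, and take the largest such $i$. Since each $f_l$ depends only on $y_1,\dots,y_{l-1}$, the word of this term begins with $(m_n,\dots,m_{i+1},m_i')$, where $m_i'<m_i$. Its prefix in $\mathcal{M}$ must include the letter $m'_i$, because no proper prefix of $\nu$ is solvable. This prefix is therefore smaller than $\nu$.

Only one term is left, and we must solve
\begin{equation}
\label{diag}
h(\tilde T_1,\dots,\tilde T_k,\Lambda y_{k+1},\dots,\Lambda y_n)-\Lambda h=g\,.
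\end{equation}
If $k=0$, then $m$ is not resonant, by Lemma \ref{lem_types}.3 and the definition of $\mathcal{M}$. The finite-dimensional operator $h\mapsto h\circ\Lambda-\Lambda h$ on $\Hs_\nu$ is then invertible. If $k\geq1$, we view $h$ as a function $c(y_1,\dots,y_k)$ whose values are $E$-valued polynomials $Q$ of degrees $m_{k+1},\dots,m_n$ in the other slow variables. Equation \eqref{diag} takes the form
\[
c(\tilde T_1,\dots,\tilde T_k)-Mc=\tilde g\,,\qquad MQ=\Lambda\,Q\circ\Lambda^{-1}\,,
\]
with $\tilde g\in C^s$. The spectral radius of $M$ is $e^{\wt{m}{k}-a}$, which is smaller than $e^{-sa_k}$ since $\nu$ is free. Lemma \ref{lem_back} provides a solution, and the claim is proved.

\emph{Flows.} For small $\tau>0$, distinct eigenvalues of $J$ give distinct eigenvalues of $e^{\tau J}$, and the map $\varphi^\tau$ has the same resonant indices as the flow. Since \eqref{sigma} depends only on ratios of rates, the critical exponents agree. Let $\psi$ be a $C^s$ principal eigenfunction of $\varphi^\tau$. Then $t\mapsto e^{-tJ}\psi\circ\varphi^t$ has period $\tau$, and the classical average
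\[
\phi_\lambda=\frac1\tau\int_0^\tau e^{-tJ}\,\psi\circ\varphi^t\,dt
\]
is a $C^s$ solution of \eqref{eig}. \hfill$\square$

\section{Counterexamples}
\label{sec_opt}

This section proves Theorem \ref{th_opt}, for flows and maps at once. The system \emph{perturbed by $f$} is $\dot y=Jy+f(y)$, or $y\mapsto\Lambda y+f(y)$. Accordingly, we set
\[
\Ls h=Dh\cdot Jy-Jh\qquad\text{or}\qquad\Ls h=h\circ\Lambda-\Lambda h\,.
\]
We will use the following consequence of the Jordan form: for $u\in E$,
\begin{equation}
\label{lower}
|\Lambda^tu|=o(e^{-at})\ \text{ as } t\to\infty\quad\Longrightarrow\quad u=0\,.
\end{equation}
If $s=1$, then $R_0\leq1$ by Property \ref{prop_one}. If $s>1$, we may decrease $s$ slightly so that it is not an integer and still exceeds one of the four terms of \eqref{sigma}. We treat these terms in turn.

\subsection{The bounds $r$ and $R_0$}

\emph{The case $s>r$.} Perturb by $|y|^{r'}v$, where $r'\in(r,s)$ is not an integer, $|\cdot|$ is a Euclidean norm and $\Pi v\neq0$. A principal eigenfunction satisfies $\Ls\phi=-|y|^{r'}(\Pi v+o(1))$. If $\phi$ were $C^s$, then $\Ls\phi$ would be a polynomial up to $O(|y|^s)$, which is a contradiction.

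\emph{The cases $s>\max\{1,R_0\}$ and $s=1\geq R_0$.} We use a radial version of the planar examples of \cite{ZZ11,ZZ14}. In the first case, we increase $r$ slightly so that neither $r$ nor $R_0$ is an integer and still $R_0<s$. In the second case, $1<r<2$.

Let $W_1\subseteq V_1$ and $W\subseteq V_{n+1}$ be minimal nonzero invariant real subspaces, with $W$ associated with $\lambda$. Then $\Pi$ is injective on $W$. For suitable Euclidean norms, $\Lambda^t$ multiplies lengths by $e^{-a_1t}$ on $W_1$ and by $e^{-at}$ on $W$. Let $(x,z)$ be a linear projection of $y$ onto $W_1\oplus W$. Take a smooth function $\gamma\geq0$ with compact support in $(0,\infty)$, equal to $1$ on $[1,e^a]$, and put
\[
g(x,z)=|z|^{r-1}\,\gamma(|x|/|z|)\,.
\]
We perturb by $gz$ for a flow and by $g\Lambda z$ for a map. This function of $(x,z)$ is homogeneous of degree $r$ and smooth away from the origin, so it is $C^r$.

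The orbits in $W_1\oplus W$ near $0$ are $x_t=\Lambda^tx$, $z_t=c_t\Lambda^tz$, where $\log c_t$ is the integral of $g$, or the sum of $\log(1+g)$, along the orbit. Thus $c_t$ increases to a bounded limit $c(x,z)$. This limit is even in $x$, and $c(0,z)=1$.

Fix a small $z\neq0$ and let $x\to0$. The ratio $|x_t|/|z_t|$ is comparable to $|x|e^{(a-a_1)t}$, and it grows by a factor less than $e^a$ per unit time. It therefore stays in the support of $\gamma$ for a bounded time, and in $[1,e^a]$ for at least one unit of time or one step. During that period, $|z_t|$ is comparable to $|x|^{a/(a-a_1)}$. Hence
\begin{equation}
\label{cusp}
C^{-1}|x|^{R_0}\leq c(x,z)-1\leq C|x|^{R_0}\,.
\end{equation}

A principal eigenfunction satisfies
\[
\Lambda^t\big(\phi(x,z)-\phi(x,0)\big)=\phi(x_t,z_t)-\phi(x_t,0)=\Pi z_t+o(|z_t|)\,.
\]
By \eqref{lower}, $\phi(x,z)-\phi(x,0)=c(x,z)\,\Pi z$, so $c(\cdot,z)$ is as smooth as $\phi$. If $R_0\leq1$, an even function that satisfies \eqref{cusp} is not differentiable at $0$. If $R_0<s$ is not an integer, \eqref{cusp} contradicts the Taylor formula for a $C^s$ function.

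\subsection{The bounds caused by the slow variables}

We may now assume that $1<s\leq r$. We argue by contradiction and suppose that every $C^r$ system with the given linear part has a $C^s$ principal eigenfunction associated with $\lambda$. Let $V_{\mathrm s}=V_1\oplus\dots\oplus V_n$ and $B_{\mathrm s}=B\cap V_{\mathrm s}$. The equation $\Ls h=f$ integrates to
\begin{equation}
\label{integrated}
h=\Lambda^{-t}\big(h\circ\Lambda^t-f^{[t]}\big)\,,
\end{equation}
where $f^{[t]}=\int_0^t\Lambda^{t-u}f\circ\Lambda^u\,du$ for a flow and $f^{[t]}=\sum_{0\leq u<t}\Lambda^{t-1-u}f\circ\Lambda^u$ for a map.

\begin{lemma}
\label{lem_reduce}
Under this supposition, $\Ls h=f$ has a solution $h\in C^s(B_{\mathrm s},E)$ for every $f\in C^r(B_{\mathrm s},E)$ with $f(0)=0$ and $Df(0)=0$. If $r<\infty$, it can be chosen with $\|h\|_{C^s}\leq C\|f\|_{C^r}$.
\end{lemma}
\begin{proof}
Let $g$ be the real or the imaginary part of $f$. It takes values in $V_{n+1}$. For the system perturbed by $g$, we have $\varphi^t(y+z)=\varphi^t(y)+\Lambda^tz$ when $y\in V_{\mathrm s}$ and $z\in V_{n+1}$. As above, \eqref{lower} gives $\phi(y+z)=\phi(y)+\Pi z$. Equation \eqref{eig} then shows that $h=-\phi|_{V_{\mathrm s}}$ solves $\Ls h=\Pi g$ near $0$. Since $f=\Pi\Re\{f\}+i\,\Pi\Im\{f\}$, we obtain a local solution for $f$, and \eqref{integrated} extends it to $B_{\mathrm s}$. The bound follows from the open mapping theorem, applied to the projection $(f,h)\mapsto f$ on the Banach space of pairs with $\Ls h=f$.
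\end{proof}

We write $\Delta_vh(y)=h(y+v)-h(y)$, and we use the spaces $\Hs_\nu$ of Section \ref{sec_exist} with the present value of $s$.

\begin{lemma}
\label{lem_liouville}
Let $h\in\Hs_{(k,m)}$ be $E$-valued, with $k\geq1$ and $sa_k+\wt{m}{k}>a$. Suppose that $\Ls h$ is a polynomial of degree less than $d$, where $d>s$ is an integer. Then $h$ is a polynomial of degree less than $d$ in $y_k$, with $C^s$ coefficients.
\end{lemma}
\begin{proof}
For $v\in V_k$, the difference $\Delta_v^d$ annihilates the polynomial term of \eqref{integrated}. Therefore
\[
|\Delta_v^dh(y)|=\big|\Lambda^{-t}(\Delta^d_{\Lambda^tv}h)(\Lambda^ty)\big|\leq C\,\|\Lambda^{-t}|_E\|\,|\Lambda^tv|^s\prod_{i>k}|\Lambda^ty_i|^{m_i}\,.
\]
This tends to zero by \eqref{growth}. Hence $\Delta_v^dh=0$ for all $v\in V_k$, and $h$ is a polynomial of degree less than $d$ in $y_k$. Its coefficients are $C^s$ by interpolation.
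\end{proof}

Note that $\Ls$ preserves the degree of homogeneity in each variable $y_i$.

\emph{The case $s>S(1,m)$ with $m$ resonant.} The operator $\Ls$ is singular on the finite-dimensional space of $E$-valued polynomials of type $(0,m)$. Take $f$ in this space and outside the range, and let $h$ be given by Lemma \ref{lem_reduce}. By assumption, $sa_k+\wt{m}{k}>a$ for all $k\geq1$. For $k=n,\dots,1$ in turn, we apply Lemma \ref{lem_liouville} and replace $h$ by its homogeneous part of degree $m_k$ in $y_k$, which still solves $\Ls h=f$. We end with a solution of type $(0,m)$, contradicting the choice of $f$.

\emph{The case $s>\max\{R(k,m),S(k,m)\}$ with $2\leq k\leq n$.} Here $r$ is finite. We construct a finite difference that annihilates the kernel of $\Ls$, and show that it is too large on a particular solution. Fix an integer $d>s$.

\emph{Step 1: the kernel.} Consider an iterated difference with $m_i$ steps in $V_i$ for each $i>k$, with $d$ steps in $V_k$, and with any further steps. We claim that it annihilates every $h\in C^s(B_{\mathrm s},E)$ with $\Ls h=0$. By repeated use of Lemma \ref{lem_liouville}, $h$ is a sum of functions of types $(p,m')$, with all $m'_i<d$, such that $p=0$ or $sa_p+\wt{m'}{p}\leq a$. If $p<k$, such a function is annihilated by the steps in $V_k$. If $p\geq k$, then $s>S(k,m)$ gives $\wt{m'}{p}<\wt{m}{p}$. So $m'_i<m_i$ for some $i>p$, and the function is annihilated by the steps in $V_i$.

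\emph{Step 2: a homogeneous profile.} Choose nonzero vectors $\xi_i\in V_i$ and put $\xi=\xi_1+\xi_k$. The difference
\[
\Delta=\Delta_{\xi_k}^d\,\Delta_{-\xi_1/(d+1)}^d\,,
\]
evaluated at $\xi$, involves $(d+1)^2$ nonzero points. In going from $\xi$ to any of the others, $|y_k|$ does not decrease and $|y_1|$ does not increase. Along the orbit $\Lambda^t\xi$, these two norms vary strictly and in the same direction. So none of the other points lies on this orbit.

Let $\partial^m=\prod_{i>k}\partial_{\xi_i}^{m_i}$ and $Q(y)=\prod_{i>k}(\xi_i\cdot y_i)^{m_i}$. Take $v\in E\setminus\{0\}$ and a smooth function $\beta\geq0$ with $\beta(\xi)>0$, supported in a small neighborhood of $\xi$. On $V_{\mathrm s}\setminus\{0\}$, define
\[
H(y)=\int_{\mathbb{T}}(\beta Q)(\Lambda^ty)\,\Lambda^{-t}v\,dt\,,
\]
where the integral is a sum if $\mathbb{T}=\mathbb{Z}$. Locally, only a bounded set of times contributes, so $H$ is smooth, and $H\circ\Lambda^t=\Lambda^tH$. If the support of $\beta$ is small enough, then $H$ vanishes near the points of $\Delta$ other than $\xi$, and $\partial^mH(\xi)\neq0$. For the last assertion, note that all derivatives must fall on $Q\circ\Lambda^t$, that $\partial^mQ$ is a positive constant, and that only times close to $0$ contribute.

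\emph{Step 3: scaling.} Let $\chi$ be smooth, equal to $0$ near the origin and to $1$ outside a ball. For $0<\eta\leq1$, set
\[
h_\eta(y)=\eta^r(\chi H)(y/\eta)\,,\qquad f_\eta=\Ls h_\eta\,.
\]
The operator $\Ls$ commutes with dilations, and $\Ls(\chi H)$ is smooth with compact support away from $0$. Hence $f_\eta$ is bounded in $C^r$. By Lemma \ref{lem_reduce}, there are solutions $\tilde h_\eta$ of $\Ls\tilde h_\eta=f_\eta$ that are bounded in $C^s$.

Fix $\theta>0$. For large $t$, put $\eta=e^{-(a_k+\theta)t}$ and $\epsilon_i=e^{-(a_i-a_k)t}$, and define
\[
\ell_t(h)=\Big(\prod_{i>k}\Delta_{\epsilon_i\xi_i}^{m_i}\Big)\,\Delta\,\big(h\circ\eta\Lambda^{-t}\big)(\xi)\,.
\]
By \eqref{growth}, all the points at which $h$ is evaluated lie in $B_{\mathrm s}$. Step 1 gives $\ell_t(h_\eta)=\ell_t(\tilde h_\eta)$. The functional $\ell_t$ contains a difference of order $d$ whose step is at most $|\eta\Lambda^{-t}\xi_1|\leq Ce^{-(a_k-a_1)t}$, so that
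\begin{equation}
\label{upper}
|\ell_t(\tilde h_\eta)|\leq Ce^{-s(a_k-a_1)t}\,.
\end{equation}
On the other hand, $h_\eta\circ\eta\Lambda^{-t}=\eta^r\Lambda^{-t}H$ on any compact subset of $V_{\mathrm s}\setminus\{0\}$ when $t$ is large. By Step 2,
\[
\ell_t(h_\eta)=\eta^r\prod_{i>k}\epsilon_i^{m_i}\;\Lambda^{-t}\big(\partial^mH(\xi)+o(1)\big)\,.
\]
We compare exponential rates with \eqref{upper} and let $\theta\to0$. This gives
\[
a-ra_k-\big(\wt{m}{k}-|m|_ka_k\big)\leq-s(a_k-a_1)\,,
\]
that is, $s\leq R(k,m)$. This contradiction completes the proof of Theorem \ref{th_opt}. \hfill$\square$

\section{Conclusion}
\label{sec_conclu}

The smoothness that can be guaranteed for a principal Koopman eigenfunction is an explicit function of the smoothness of the system, of the eigenvalue, and of the slower part of the spectrum. As a consequence, the eigenfunction criteria for global stability of fixed points and limit cycles hold for every stable hyperbolic linear part, down to the sharp threshold $r>2-a_1/a_{\max}$, and with eigenfunctions of any class below $\sigma(r)$.

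Two questions are left open. The first is the behavior at $s=\sigma_\lambda(r)$ (Remark \ref{rem_end}), for which the planar results of \cite{TL} suggest logarithmic corrections that depend on the Jordan blocks. The second is the optimal smoothness for a prescribed Taylor polynomial of the system, rather than for a prescribed linear part.

\appendix

Let $s>1$ be a noninteger. We use the following standard facts on compact convex domains with nonempty interior. The space $C^s$ is an algebra with a bounded extension operator to the whole space, and its closed balls are compact in $C^1$. We have $\|f\circ u\|_{C^s}\leq C\|f\|_{C^s}$ when $u$ stays in a bounded subset of $C^s$, and $|\Delta_v^df|\leq C\|f\|_{C^s}|v|^s$ when $d>s$.

\subsection{Taylor remainders in H\"older norm}

\begin{lemma}
\label{lem_taylor}
Let $\beta>0$, and let $u$ and $z$ stay in a bounded subset of $C^s$. If $f$ is $C^{s+\beta}$ on a fixed ball containing the values of $u$ and $u+z$, then
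\[
\Big\|f(u+z)-\sum_{0\leq p<\beta}\frac1{p!}D^pf(u)\,z^p\Big\|_{C^s}\leq C\,\|f\|_{C^{s+\beta}}\,\|z\|_{C^s}^\beta\,.
\]
\end{lemma}
\begin{proof}
Assume that $z\neq0$ and $\|f\|_{C^{s+\beta}}=1$, and put $b=\lceil\beta\rceil$ and $\delta=\min\{1,\|z\|_{C^s}\}$. Smoothing at scale $\delta$, with a kernel that has enough vanishing moments, splits $f=f'+f''$ with $\|f'\|_{C^{s+b}}\leq C\delta^{\beta-b}$ and $\|f''\|_{C^{s+p}}\leq C\delta^{\beta-p}$ for integers $0\leq p<\beta$. For $f''$, every term on the left-hand side is $O(\delta^\beta)$. For $f'$, the integral form of the remainder is bounded by $C\|f'\|_{C^{s+b}}\,\delta^b=O(\delta^\beta)$.
\end{proof}

\subsection{Backward iteration}

\begin{lemma}
\label{lem_back}
Let $\Psi$ be a local $C^s$ diffeomorphism fixing $0$, such that the eigenvalues of $D\Psi(0)$ have modulus at least $e^{-b}$, with $b>0$. Let $M$ be a matrix with spectral radius less than $e^{-sb}$. Then, for every $g\in C^s$, the equation $c\circ\Psi-Mc=g$ has a $C^s$ solution near $0$.
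\end{lemma}
\begin{proof}
Take $L>e^b$ close to $e^b$. After cutting off $g$ and the nonlinear part of $\Psi$, we may assume that both have compact support, that $\Psi$ is a global diffeomorphism, and that $\|D\Psi^{-1}\|\leq L$ in a suitable norm. Let $[\,\cdot\,]_s$ be the H\"older seminorm of the derivative of order $\lfloor s\rfloor$. For every $\theta>0$, the chain rule and the interpolation inequality give
\[
[f\circ\Psi^{-1}]_s\leq L^s[f]_s+C\|f\|_{C^{\lfloor s\rfloor}}\leq(L^s+\theta)[f]_s+C_\theta\|f\|_{C^0}\,.
\]
Composition preserves the uniform norm, so iteration yields $\|g\circ\Psi^{-t}\|_{C^s}\leq C(L^s+\theta)^t$. For $L^s+\theta$ close enough to $e^{sb}$, the series $c=\sum_{t\geq1}M^{t-1}g\circ\Psi^{-t}$ converges in $C^s$, and it solves the equation.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Abbaci}
B.~Abbaci.
\newblock On a theorem of Philip Hartman.
\newblock {\em C. R. Math. Acad. Sci. Paris}, 339(11):781--786, 2004.

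\bibitem{GK}
M.~Guysinsky and A.~Katok.
\newblock Normal forms and invariant geometric structures for dynamical systems with invariant contracting foliations.
\newblock {\em Mathematical Research Letters}, 5:149--163, 1998.

\bibitem{Hartman}
P.~Hartman.
\newblock On local homeomorphisms of Euclidean spaces.
\newblock {\em Bol. Soc. Mat. Mexicana}, 5:220--241, 1960.

\bibitem{KL}
F.~Kogelbauer and R.~de~la Llave.
\newblock Existence and regularity of stable resonant spectral submanifolds and linearization maps.
\newblock arXiv:2609.18236, 2026.

\bibitem{KS}
V.~A. Kondratiev and V.~S. Samovol.
\newblock The linearization of an autonomous system in the neighborhood of a ``node''-type singular point.
\newblock {\em Mathematical Notes}, 14(6):1037--1042, 1973.

\bibitem{KR}
M.~D. Kvalheim and S.~Revzen.
\newblock Existence and uniqueness of global Koopman eigenfunctions for stable fixed points and periodic orbits.
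\newblock {\em Physica D}, 425:132959, 2021.

\bibitem{Lan}
Y.~Lan and I.~Mezi\'c.
\newblock Linearization in the large of nonlinear systems and Koopman operator spectrum.
\newblock {\em Physica D}, 242:42--53, 2013.

\bibitem{MM}
A.~Mauroy and I.~Mezi\'c.
\newblock Global stability analysis using the eigenfunctions of the Koopman operator.
\newblock {\em IEEE Transactions on Automatic Control}, 61(11):3356--3369, 2016. arXiv:1408.1379.

\bibitem{Samovol}
V.~S. Samovol.
\newblock A necessary and sufficient condition of smooth linearization of autonomous planar systems in a neighborhood of a critical point.
\newblock {\em Mathematical Notes}, 46(1):543--550, 1989.

\bibitem{Sternberg}
S.~Sternberg.
\newblock Local contractions and a theorem of Poincar\'e.
\newblock {\em American Journal of Mathematics}, 79:809--824, 1957.

\bibitem{Stowe}
D.~Stowe.
\newblock Linearization in two dimensions.
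\newblock {\em Journal of Differential Equations}, 63:183--226, 1986.

\bibitem{TL}
Z.~Tong and Y.~Li.
\newblock Complete characterization of planar $C^1$ linearizability and optimal conjugacy regularity.
\newblock arXiv:2609.21233, 2026.

\bibitem{ZZ11}
W.~Zhang and W.~Zhang.
\newblock $C^1$ linearization for planar contractions.
\newblock {\em Journal of Functional Analysis}, 260:2043--2063, 2011.

\bibitem{ZZ14}
W.~Zhang and W.~Zhang.
\newblock Sharpness for $C^1$ linearization of planar hyperbolic diffeomorphisms.
\newblock {\em Journal of Differential Equations}, 257:4470--4502, 2014.

\bibitem{ZZJ}
W.~Zhang, W.~Zhang, and W.~Jarczyk.
\newblock Sharp regularity of linearization for $C^{1,1}$ hyperbolic diffeomorphisms.
\newblock {\em Mathematische Annalen}, 358:69--113, 2014.

\end{thebibliography}

\end{document}
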